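\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, margin=1.4in]{geometry}
\usepackage{hyperref}

\newcommand{\ZF}{{\sf ZF}}
\newcommand{\ZFC}{{\sf ZFC}}
\newcommand{\AD}{{\sf AD}}
\newcommand{\DCR}{{\sf DC}_{\mathbb R}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\BS}{\omega^\omega}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\conc}{{}^\frown}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Ex}{\operatorname{Ex}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Ordinal Games and Countable Colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

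\begin{abstract}
It is an open problem whether the Axiom of Determinacy implies ordinal determinacy, one of the three clauses of $\AD^+$. We settle the case in which one player plays ordinals and the other plays natural numbers: under $\AD+\DCR$, every such game whose payoff is a continuous preimage of a set of reals is determined (Theorem \ref{main}). Neither the set of reals nor the size of the ordinals is restricted. The proof rests on a theorem of $\ZF$ about ultrapowers of trees (Theorem \ref{almostall}). We then let both players play ordinals, and prove determinacy whenever the payoff is Borel on the runs in which both make infinitely many moves $\geq\omega$ (Theorem \ref{twosided}). The general case remains open.
\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda$ be a nonzero ordinal, and regard $\lambda^\omega$ as a product of discrete spaces. Members of $\BS$ will be called \emph{reals}. Every set $W\subset\lambda^\omega$ gives rise to a game:
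\[
\begin{array}{c|ccccc}
\mathrm{I} & b_0 & & b_2 & & \dots\\ \hline
\mathrm{II} & & b_1 & & b_3 & \dots
\end{array}
\qquad\text{with } b_0,b_1,\ldots<\lambda.
\]
The run $b=(b_0,b_1,\dots)$ is won by Player I if it lies in $W$, and by Player II if it does not. We call the game, or the set $W$, \emph{determined} when there is a winning strategy for one side. The Axiom of Determinacy, $\AD$, says that this is always so for $\lambda=\omega$. The same statement for $\lambda=\omega_1$ is refutable in $\ZF$ \cite{My64}. One therefore restricts attention to games whose outcome can be read off from a real. Recall that $\Theta$ is the least nonzero ordinal which is not a surjective image of $\BS$.

\begin{definition}
\emph{Ordinal determinacy} is the statement that $\pi^{-1}[A]$ is determined whenever $\lambda<\Theta$, $\pi\colon\lambda^\omega\to\BS$ is continuous, and $A\subset\BS$.
\end{definition}

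Woodin's axiom $\AD^+$ is the conjunction of ordinal determinacy, dependent choice for reals ($\DCR$), and the statement that every set of reals is ${}^\infty$Borel. It holds in all known models of $\AD$, and it is not known whether $\AD+\DCR$ implies ordinal determinacy (see \cite[Section 9.1]{Wo10} and \cite{La23}). We study two kinds of games with payoff $\pi^{-1}[A]$, where $A$ is arbitrary:
\begin{enumerate}
\item \emph{one-sided} games, in which one of the players may only play natural numbers;
\item games in which both play ordinals, but the payoff is simple on the runs in which both of them go beyond the natural numbers infinitely often.
\end{enumerate}

Earlier work on ordinal games relies on Suslin representations. Harrington and Kechris \cite{HK81} used scales to simulate ordinal moves by integer moves. Moschovakis \cite{Mo81} and Kechris, Kleinberg, Moschovakis, and Woodin \cite{KKMW81} obtained from $\AD$ and dependent choice the determinacy of the Suslin, co-Suslin subsets of $\lambda^\omega$, for $\lambda<\Theta$. Woodin's proof of ordinal determinacy from $\AD+V=L(\mathbb R)$ reflects a putative counterexample to a Suslin, co-Suslin one. No such reflection is known to be available under $\AD$ alone.

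One-sided games have been considered with reals in place of ordinals. Kechris \cite{Ke88} showed that, granted $\AD$, their determinacy is equivalent to the uniformization of all relations on the reals, a principle which fails in $L(\mathbb R)$. We will see that for ordinals no additional hypothesis is needed.\\

\paragraph{{\bf Summary of results}} Section \ref{SectOneSided} contains the statement of the main theorem: a one-sided game on an arbitrary ordinal is equivalent to a game on $\omega$, in which the ordinal moves are replaced by their values under a coloring with countably many colors. The coloring does not depend on $A$. In particular, all one-sided games with payoff $\pi^{-1}[A]$ are determined. This includes games on ordinals $\lambda\geq\Theta$, which are outside the scope of $\AD^+$ as it is stated.

In Section \ref{SectTrees} we prove the two facts about trees that we need. The first is a theorem of $\ZF$: given trees indexed by a set carrying a countably complete ultrafilter, almost every one of them projects into the set of reals which lie in almost all of the projections. The second is a uniform version of the second periodicity theorem. In Section \ref{SectColoring} we combine them with Martin's cone measure to obtain the coloring.

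In Section \ref{SectFurther} we show that winning strategies can be chosen for any wellordered family of one-sided games, and we deduce the determinacy of the games in (2). We do not obtain full ordinal determinacy from $\AD+\DCR$; the obstacle is described at the end of that section.

\section{One-sided games}\label{SectOneSided}

Except in Theorem \ref{almostall}, we work in $\ZF+\AD+\DCR$. We use the following standard consequences of $\AD$: countable choice holds for sets of reals; every wellorderable set of reals is countable; and the cones generate a countably complete ultrafilter on the Turing degrees \cite{Ma68}. Fix a recursive enumeration $\langle s_i:i<\omega\rangle$ of $\omega^{<\omega}$ without repetitions.

By adding a dummy first move if necessary, we may assume that the player restricted to natural numbers is Player I. Thus, in round $n$, Player I plays $a(n)<\omega$ and then Player II plays $\alpha(n)<\lambda$. The positions after finitely many rounds form the wellorderable set
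\[ P_\lambda=\bigcup_{n<\omega}\omega^n\times\lambda^n. \]
For a function $f$ on $P_\lambda$ and a run $(a,\alpha)$, we write
\[ f(a,\alpha)=\langle f(a\res n,\alpha\res n):n<\omega\rangle. \]

\begin{definition}
A \emph{labelling} is a function $\ell\colon P_\lambda\to\omega$. Given $A\subset\BS$, we denote by $G(\ell,A)$ the one-sided game in which Player I wins the run $(a,\alpha)$ if and only if $\ell(a,\alpha)\in A$.
\end{definition}

\begin{remark}\label{RemarkLabels}
Every one-sided game with payoff $\pi^{-1}[A]$, for continuous $\pi$, has this form. Let the label of a position $p$ code the longest $s\in\omega^{<\omega}$, of length at most that of $p$, which is an initial segment of the $\pi$-image of every run extending $p$. By continuity, the sequences coded along a run converge to its $\pi$-image. So we may replace $A$ by the set of reals which code an increasing chain of finite sequences with union in $A$. This set is Borel if $A$ is. The same applies to games in which both players play ordinals.
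\end{remark}

Fix a labelling $\ell$. A \emph{pattern} is a function $S\colon\omega^{<\omega}\to\omega$; we identify it with the real $\langle S(s_i):i<\omega\rangle$. For a function $e$ on $\omega^{<\omega}$ and $a\in\BS$, we write $e(a)=\langle e(a\res n):n<\omega\rangle$.

We view a strategy for Player II as a monotone, length-preserving map $\tau\colon\omega^{<\omega}\to\lambda^{<\omega}$. Its pattern is given by $S_\tau(s)=\ell(s,\tau(s))$. Note that $\tau$ is winning in $G(\ell,A)$ if and only if $S_\tau(a)\notin A$ for every $a\in\BS$. Let
\[ H=\{S_\tau:\tau\text{ is a strategy for Player II}\}. \]

\begin{definition}
A \emph{coloring} is a function $c\colon P_\lambda\to\Ord$ with countable range. A pattern $S$ is \emph{$c$-consistent} if there is $e\colon\omega^{<\omega}\to\ran(c)$ such that
\[ \forall a\in\BS\ \exists\alpha\in\lambda^\omega\ \big(\ell(a,\alpha)=S(a)\ \wedge\ c(a,\alpha)=e(a)\big). \]
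The set of $c$-consistent patterns is denoted by $N_c$.
\end{definition}

Every $S_\tau$ is $c$-consistent, as witnessed by $e(s)=c(s,\tau(s))$, so $H\subset N_c$. The converse can fail, because the witness $\alpha$ may depend on all of $a$. Observe also that $N_{c'}\subset N_c$ whenever $c'$ \emph{refines} $c$, that is, whenever $c=h\circ c'$ for some function $h$.

Given $c\colon P_\lambda\to\omega$, we define a game $G^c(\ell,A)$ on natural numbers. Put $k(0)=\ell(\emptyset,\emptyset)$ and $m(0)=c(\emptyset,\emptyset)$. In round $n$, Player I plays $a(n)$, and Player II answers with a pair $(k(n+1),m(n+1))$ of natural numbers. Player II wins if and only if both of the following hold:
\begin{enumerate}
\item there is $\alpha\in\lambda^\omega$ such that $\ell(a,\alpha)=k$ and $c(a,\alpha)=m$;
\item $k\notin A$.
\end{enumerate}

\begin{theorem}\label{main}
Let $\lambda$ be any nonzero ordinal and let $\ell\colon P_\lambda\to\omega$. There is $c\colon P_\lambda\to\omega$ such that, for every $A\subset\BS$, a player has a winning strategy in $G(\ell,A)$ if and only if that player has one in $G^c(\ell,A)$.

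Consequently, every one-sided game on $\lambda$ whose payoff is a continuous preimage of a set of reals is determined.
\end{theorem}

The substance of the theorem is in the following proposition, whose proof is postponed to Section \ref{SectColoring}.

\begin{proposition}\label{PropColoring}
There is $c\colon P_\lambda\to\omega$ such that $N_c=H$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}, assuming Proposition \ref{PropColoring}]
Take $c$ with $N_c=H$. The game $G^c(\ell,A)$ is determined by $\AD$, so it suffices to transfer winning strategies from $G^c(\ell,A)$ to $G(\ell,A)$.

Suppose that Player I has a winning strategy in $G^c(\ell,A)$. In $G(\ell,A)$ he follows it, pretending after each round that his opponent has played the label and the color of the current position. The actual run $(a,\alpha)$ witnesses condition (1). Hence condition (2) fails, and $\ell(a,\alpha)\in A$.

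Suppose instead that Player II has a winning strategy in $G^c(\ell,A)$. For $s\in\omega^n$, let $(S(s),e(s))$ be the pair $(k(n),m(n))$ which arises when Player I plays $s$ against it. By condition (1), $e$ witnesses that $S\in N_c$. Thus $S=S_\tau$ for some strategy $\tau$. By condition (2), $S_\tau(a)\notin A$ for every $a$, so $\tau$ is winning in $G(\ell,A)$.

The last assertion follows from Remark \ref{RemarkLabels}.
\end{proof}

\begin{remark}
Two hypotheses of the theorem cannot be dropped. Some restriction on the payoff is needed: the game in which one player names a countable ordinal, and the other must then produce a real coding it, is one-sided and undetermined under $\AD$. Moreover, the ordinals cannot be replaced by reals. Let one player name a real $x$, and require the other to produce, digit by digit, a real which is not ordinal definable from $x$. In $L(\mathbb R)$, neither of them has a winning strategy.
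\end{remark}

\section{Projections of trees}\label{SectTrees}

A tree on a product of sets will be regarded as a set of tuples of finite sequences of equal length. If $T$ is a tree on $X\times K$ and $x\in X^\omega$, then $[T]$ is the set of infinite branches of $T$,
\[ T_x=\{t:(x\res|t|,t)\in T\},\quad\text{and}\quad p[T]=\{x\in X^\omega: T_x\text{ has an infinite branch}\}. \]
If $K$ is wellordered, then in $\ZF$ each $T_x$ has either a leftmost infinite branch or a rank function.

The proof of the next theorem uses a variant of the usual ultrapower of a family of trees. Taking limits of canonical local choices is an idea familiar from Martin's proof of weak homogeneity \cite{MW08}, and the shrinking of ordinal definable sets is modelled on Vop\v{e}nka forcing.

\begin{theorem}[$\ZF$]\label{almostall}
Let $\mu$ be a countably complete ultrafilter on a set $D$, let $\gamma$ be an ordinal, and let $\langle U_d:d\in D\rangle$ be a family of trees on $\omega\times\gamma$. Put
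\[ L=\{x\in\BS: x\in p[U_d]\text{ for $\mu$-almost every }d\}. \]
Then $p[U_d]\subset L$ for $\mu$-almost every $d$.
\end{theorem}

\begin{proof}
In this proof, ``definable'' means ordinal definable from $\mu$ and the family $\langle U_d:d\in D\rangle$. Let $K$ be the set of definable functions from $D$ to $\gamma$. It is definable and has a definable wellordering. For a finite or infinite sequence $t$ of members of $K$, let $t[d]$ be the sequence of their values at $d$. Define a tree on $\omega\times K$ by
\[ U=\{(s,t):(s,t[d])\in U_d\text{ for almost every }d\}. \]
If $(x,f)\in[U]$, then $(x,f[d])\in[U_d]$ for almost every $d$, by countable completeness. Hence $p[U]\subset L$, and it is enough to show that $p[U_d]\subset p[U]$ for almost every $d$.

Suppose otherwise. Then the set
\[ X^0_d=\{(x,g)\in[U_d]:x\notin p[U]\} \]
is nonempty for almost every $d$. For $x\notin p[U]$, let $r_x\colon U_x\to\Ord$ be the rank function of $U_x$; it decreases along proper extensions.

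By recursion on $n$, we construct $(s^n,t^n)\in\omega^n\times K^n$ and a definable family $\langle X^n_d:d\in D\rangle$ such that almost every $d$ satisfies:
\begin{enumerate}
\item $\emptyset\neq X^n_d\subset X^0_d$;
\item $x\res n=s^n$ and $g\res n=t^n[d]$ for all $(x,g)\in X^n_d$.
\end{enumerate}
These conditions hold for $n=0$. Suppose that stage $n$ has been constructed, and let $D_n\in\mu$ be the set of $d$ satisfying (1) and (2). For such $d$ we have $(s^n,t^n[d])\in U_d$. Therefore $(s^n,t^n)\in U$, and so $t^n\in U_x$ whenever $d\in D_n$ and $(x,g)\in X^n_d$. For $d\in D_n$, put
\[ \rho_n(d)=\min\{r_x(t^n):(x,g)\in X^n_d\}. \]
Among the pairs $(x,g)\in X^n_d$ which attain this minimum, let $(i_n(d),\xi_n(d))$ be the lexicographically least value of $(x(n),g(n))$. Let
\[ X^{n+1}_d=\{(x,g)\in X^n_d: r_x(t^n)=\rho_n(d),\ x(n)=i_n(d),\ g(n)=\xi_n(d)\}. \]
For $d\notin D_n$, put $X^{n+1}_d=\emptyset$ and $i_n(d)=\xi_n(d)=0$.

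All of this is definable, since $U$ and the data of stage $n$ are. In particular, $\xi_n\in K$. By countable completeness, $i_n$ takes a constant value $i$ almost everywhere. Let $s^{n+1}=s^n\conc\langle i\rangle$ and $t^{n+1}=t^n\conc\langle\xi_n\rangle$. Then (1) and (2) hold at stage $n+1$ for almost every $d$. This completes the recursion, in which no choices were made.

Now take $d\in\bigcap_nD_n$. For each $n$ and any $(x,g)\in X^{n+1}_d$, the node $t^{n+1}$ lies in $U_x$ and properly extends $t^n$, whence
\[ \rho_{n+1}(d)\leq r_x(t^{n+1})<r_x(t^n)=\rho_n(d). \]
This is an infinite descending sequence of ordinals, a contradiction.
\end{proof}

We also need to know that universal real quantification preserves Suslin representations in a way that involves no choices. The argument is that of the first and second periodicity theorems (see \cite[Sections 6B and 6C]{Mo09}). We include it because the resulting tree must not depend on an enumeration of the countable set $X$ below.

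\begin{lemma}\label{periodicity}
Let $X$ be a countable set and let $W$ be a tree on $X\times\omega\times\lambda$. There is a tree $W^\forall$ on $X\times\Ord$, definable uniformly from $X$ and $W$, which projects to
\[ Y=\{u\in X^\omega:\forall a\in\BS\ (u,a)\in p[W]\}. \]
\end{lemma}

\begin{proof}
Since $X^\omega$ injects into $\BS$, countable and dependent choice are available for its elements. For $u\in Y$ and $a\in\BS$, let $\psi_n(u,a)\in\lambda^n$ consist of the first $n$ entries of the leftmost branch of $W_{(u,a)}$. We order $\lambda^n$ lexicographically; this is a wellordering.

For $s\in\omega^n$ and $u,v\in Y$, consider the game $G_s(u,v)$ in which two players alternate natural numbers. The first produces $z\in\BS$, the second produces $z'\in\BS$, and the second wins if and only if
\[ \psi_n(u,s\conc z)\leq\psi_n(v,s\conc z'). \]
Write $u\leq_sv$ if the second player has a winning strategy. This relation is reflexive, by copying, and transitive, by composing strategies.

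If $u\not\leq_sv$, then by $\AD$ the first player has a winning strategy. It gives a map $f\colon\BS\to\BS$ such that $f(z')\res(j+1)$ depends only on $z'\res j$, and
\[ \psi_n(u,s\conc f(z'))>\psi_n(v,s\conc z')\quad\text{for all }z'. \]
The second player can use $f$ to win $G_s(v,u)$, so $\leq_s$ is total. Suppose that $u_i\not\leq_su_{i+1}$ for all $i<\omega$, and choose corresponding maps $f_i$. By recursion on the digits, there are reals $z_i$ with $z_i=f_i(z_{i+1})$ for all $i$. Then $\psi_n(u_i,s\conc z_i)$ decreases strictly with $i$, which is impossible. By $\DCR$, the relation $\leq_s$ is a prewellordering. Let $\varphi_s\colon Y\to\Ord$ be its rank function, and put
\[ W^\forall=\{(u\res j,\langle\varphi_{s_i}(u):i<j\rangle):u\in Y,\ j<\omega\}. \]

Clearly $Y\subset p[W^\forall]$. Conversely, let $(u,r)\in[W^\forall]$ and $a\in\BS$. We must show that $(u,a)\in p[W]$. Fix an increasing sequence of numbers $j_n\geq n$ with $a\res n\in\{s_i:i<j_n\}$, and choose $v_n\in Y$ witnessing that $(u\res j_n,r\res j_n)\in W^\forall$. Then $v_n\res n=u\res n$ and $\varphi_{a\res n}(v_{n+1})=\varphi_{a\res n}(v_n)$. Choose winning strategies $\tau_n$ for the second player in the games $G_{a\res n}(v_{n+1},v_n)$, and regard them as maps $z\mapsto z'$. Again by recursion on the digits, there are reals $y_n$ such that
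\[ y_n=\tau_n(\langle a(n)\rangle\conc y_{n+1})\quad\text{for all }n. \]
With $a_n=(a\res n)\conc y_n$, we obtain $\psi_n(v_{n+1},a_{n+1})\leq\psi_n(v_n,a_n)$.

Truncation preserves the weak lexicographic order. So, for each $j$, the sequence $\langle\psi_j(v_n,a_n):n\geq j\rangle$ is non-increasing, and has an eventual value $t_j$. Since $v_n\res j=u\res j$ and $a_n\res j=a\res j$ for $n\geq j$, we have $(u\res j,a\res j,t_j)\in W$. Finally, $t_j\subset t_{j+1}$, so $\bigcup_jt_j$ witnesses that $(u,a)\in p[W]$.
\end{proof}

\section{Finding the coloring}\label{SectColoring}

In this section, we prove Proposition \ref{PropColoring}. Fix $\lambda$ and $\ell$. A single pattern outside $H$ is easily excluded by a coloring, and so are countably many of them. The difficulty is to exclude all of them at once, and this is where Theorem \ref{almostall} enters.

\begin{lemma}\label{single}
To each pattern $S\notin H$ one can assign a coloring $c_S\colon P_\lambda\to\omega$ such that $S\notin N_{c_S}$.
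\end{lemma}

\begin{proof}
Consider the one-sided game in which Player II wins if and only if $\ell(a,\alpha)=S(a)$. Her payoff is closed, and a winning strategy $\tau$ for her would satisfy $S_\tau=S$. As the moves are wellordered, the Gale--Stewart argument yields a winning strategy for Player I which is definable from $\ell$ and $S$. Let $c_S(p)$ be the natural number which it prescribes at $p$, or $0$ if it prescribes nothing there.

Suppose that $e$ witnesses $S\in N_{c_S}$. Define $a\in\BS$ recursively by $a(n)=e(a\res n)$, and take $\alpha$ with $\ell(a,\alpha)=S(a)$ and $c_S(a,\alpha)=e(a)$. Then
\[ a(n)=c_S(a\res n,\alpha\res n)\quad\text{for all }n. \]
Thus the run $(a,\alpha)$ follows the strategy of Player I, although Player II wins it. This is a contradiction.
\end{proof}

\begin{lemma}\label{consistenttree}
For every coloring $c$ there is a tree $U(c)$ on $\omega\times\Ord$, definable uniformly from $\ell$ and $c$, such that $p[U(c)]=N_c$.
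\end{lemma}

\begin{proof}
Let $X=\omega\times\ran(c)$. We identify $u\in X^\omega$ with the pair $(S,e)$ given by $u(i)=(S(s_i),e(s_i))$. Let $W$ consist of the triples $(v,s,t)\in X^j\times\omega^j\times\lambda^j$, for $j<\omega$, such that
\[ v(i)=\big(\ell(s\res n,t\res n),\,c(s\res n,t\res n)\big)\quad\text{whenever }n\leq j,\ i<j,\text{ and }s\res n=s_i. \]
Then $W$ is a tree, and $(u,a)\in p[W]$ if and only if there is $\alpha$ with $\ell(a,\alpha)=S(a)$ and $c(a,\alpha)=e(a)$. Hence the tree $W^\forall$ of Lemma \ref{periodicity} projects to the set of pairs $(S,e)$ such that $e$ witnesses $S\in N_c$. View $W^\forall$ as a tree on $\omega\times\ran(c)\times\Ord$, and merge the last two coordinates using G\"odel's pairing function. The result is $U(c)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropColoring}]
Fix a bijection between $P_\lambda$ and an ordinal. For a Turing degree $d$, define an equivalence relation on $P_\lambda$ by
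\[ p\sim_dq\iff c_S(p)=c_S(q)\text{ for all }S\notin H\text{ which are recursive in }d. \]
Only countably many $S$ are involved, so the set of equivalence classes injects into $\BS$. It is also wellorderable, and therefore countable. Let $c_d(p)$ be the least ordinal corresponding to a member of the class of $p$. Then $c_d$ is a coloring, and it refines $c_S$ for every $S\notin H$ recursive in $d$.

By Lemma \ref{consistenttree}, we may form the family of trees $U_d=U(c_d)$. By Replacement, they are all trees on $\omega\times\gamma$ for a single ordinal $\gamma$. We apply Theorem \ref{almostall} to this family and the cone measure. If $S\in H$, then $S\in N_{c_d}=p[U_d]$ for every $d$. If $S\notin H$, then for all $d$ in the cone above $S$ we have $N_{c_d}\subset N_{c_S}$, and so $S\notin p[U_d]$ by Lemma \ref{single}. Thus the set $L$ of that theorem is exactly $H$.

It follows that $N_{c_d}=H$ for a cone of $d$. Fix such a $d$, and let $c$ be the composition of $c_d$ with an injection of its range into $\omega$. Then $N_c=N_{c_d}=H$.
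\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Further applications}\label{SectFurther}

\subsection{Choosing strategies}
In order to string one-sided games together, we must choose strategies for uncountably many of them simultaneously. Theorem \ref{almostall} supplies the required choice principle.

\begin{proposition}\label{hitting}
Let $\langle U_i:i<\eta\rangle$ be a sequence of trees on $\omega\times\gamma$, and suppose that $Z\subset\BS$ meets every $p[U_i]$. Then some countable subset of $Z$ meets every $p[U_i]$.
\end{proposition}

\begin{proof}
Suppose not. For each Turing degree $d$, let $i(d)$ be the least $i$ such that no member of $Z\cap p[U_i]$ is recursive in $d$. Each member of $Z$ lies outside $p[U_{i(d)}]$ for a cone of $d$. By Theorem \ref{almostall}, $p[U_{i(d)}]$ is disjoint from $Z$ for a cone of $d$, contrary to the hypothesis.
\end{proof}

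\begin{lemma}\label{choose}
Let $A\subset\BS$ and let $\langle\ell_i:i<\eta\rangle$ be a sequence of labellings of $P_\lambda$. There is a function which assigns to each $i<\eta$ a winning strategy for one of the players in $G(\ell_i,A)$.
\end{lemma}

\begin{proof}
Let $J$ be the set of $i$ such that Player I has a winning strategy in $G(\ell_i,A)$. If $J$ is nonempty, consider the following game. Player I makes a dummy move, Player II names some $i\in J$, and they go on to play $G(\ell_i,A)$. This is a one-sided game on $\max(\lambda,\eta)$ to which Theorem \ref{main} applies; we read a first move of Player II outside $J$ as $\min J$, and a later move outside $\lambda$ as $0$. A winning strategy for Player II would give her one in some $G(\ell_i,A)$ with $i\in J$. So Player I has a winning strategy, and it induces the desired strategies for all $i\in J$.

For $i\notin J$, Player II has a winning strategy in $G(\ell_i,A)$, by Theorem \ref{main}. Let $V_i$ be the tree of pairs $(v,w)$ of sequences of a common length $n$ such that, for all $j,j'<n$,
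\[ w(j)\in\lambda^{|s_j|},\qquad v(j)=\ell_i(s_j,w(j)),\qquad s_j\subset s_{j'}\Rightarrow w(j)\subset w(j'). \]
This is a tree on $\omega\times\lambda^{<\omega}$, and we may identify $\lambda^{<\omega}$ with an ordinal. The branches of $V_i$ correspond to the pairs $(S_\tau,\tau)$, where $\tau$ is a strategy for Player II and $S_\tau$ is its pattern with respect to $\ell_i$. Hence
\[ Z=\{S:\forall a\in\BS\ S(a)\notin A\} \]
meets $p[V_i]$ for every $i\notin J$. By Proposition \ref{hitting}, there are $S^0,S^1,\ldots\in Z$ such that each of these projections contains some $S^n$. Given $i\notin J$, take the least such $n$. The leftmost branch of $(V_i)_{S^n}$ is a winning strategy for Player II in $G(\ell_i,A)$.
\end{proof}

\subsection{Ordinal moves for both players}
We return to the games of the introduction, in which both players play ordinals below $\lambda\geq\omega$. Call a move \emph{large} if it is at least $\omega$. Let $E\subset\lambda^\omega$ be the set of runs in which each of the two players makes infinitely many large moves.

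\begin{theorem}\label{twosided}
Let $\lambda$ be any infinite ordinal, let $\pi\colon\lambda^\omega\to\BS$ be continuous, and let $A\subset\BS$. Suppose that there is a Borel set $B\subset\BS$ such that
\[ \pi^{-1}[A]\cap E=\pi^{-1}[B]\cap E. \]
Then $\pi^{-1}[A]$ is determined.
\end{theorem}

For example, every game $\pi^{-1}[A]$ is determined once we add the rule that Player I loses if he makes infinitely many large moves. Player II is not restricted by this rule, and no bound on the number of large moves has to be announced in advance.

In the proof, we cut the game into one-sided stretches and replace each stretch by two moves: one player offers a set of positions, and the other picks a member of it. This device is familiar from Martin's inductive proof of Borel determinacy \cite{Ma85}. We also use that theorem itself, in the following form: in $\ZFC$, every Borel game of length $\omega$ on an arbitrary set of moves is determined.

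\begin{proof}[Proof of Theorem \ref{twosided}]
By Remark \ref{RemarkLabels}, we may assume that $\pi(b)=\langle\ell(b\res n):n<\omega\rangle$ for some $\ell\colon\lambda^{<\omega}\to\omega$. Denote the game by $G$. Fix a Borel code $z$ for $B$, and let $M$ be the class of sets which are hereditarily ordinal definable from the three parameters $\ell$, $A$, and $z$. Then $M$ is a model of $\ZFC$ containing $\ell$ and $z$.

The \emph{owner} of a position $p\in\lambda^{<\omega}$ is the player whose turn it is at $p$. An \emph{exit from $p$} is a position $q$ extending $p$ whose last move is the first large move made by the owner of $p$ after $p$. Write $\Ex(p)$ for the set of exits from $p$. Note that $p$ and its exits have different owners.

For $Y\subset\Ex(p)$, let $G_p(Y)$ be the following game. Play starts at $p$. If an exit $q$ from $p$ is reached, play stops, and Player I wins if and only if $q\in Y$. Otherwise a run $b$ is produced, and Player I wins if and only if $\pi(b)\in A$.

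\begin{claim*}
There is a function which assigns to each pair $(p,Y)$, where $Y\in M$ and $Y\subset\Ex(p)$, a winning strategy for one of the players in $G_p(Y)$.
\end{claim*}

\begin{proof}
Say that an exit from $p$ is \emph{favorable} if stopping there wins $G_p(Y)$ for the owner of $p$. Let $G'_p(Y)$ be the one-sided game which starts at $p$ and in which the owner may only play natural numbers. The owner wins it if on one of his turns some large move would lead to a favorable exit, or if the resulting run is a win for him in $G$.

A winning strategy for the owner in $G'_p(Y)$ gives one in $G_p(Y)$: he follows it until a favorable exit is available, and then takes the least such exit. A winning strategy for his opponent in $G'_p(Y)$ is also winning in $G_p(Y)$. Indeed, as long as she follows it no favorable exit is available, so the owner loses whether or not he makes a large move.

In $G'_p(Y)$, label the position $q$ reached after $n$ rounds with a code for the sequence $\langle\ell(q\res j):j\leq|q|\rangle$, together with a bit recording whether a favorable exit is available at $q$. The winner is then decided by the sequence of labels, using a set of reals which depends only on $A$ and on who owns $p$. The pairs $(p,Y)$ form a wellorderable set. The claim follows from Lemma \ref{choose}, applied once for each owner.
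\end{proof}

Fix such a function. Let $\mathcal Y_p$ be the set of all $Y\in M$ such that $Y\subset\Ex(p)$ and Player I has a winning strategy in $G_p(Y)$. Although this is evaluated in $V$, the map $p\mapsto\mathcal Y_p$ is definable from the parameters, and so belongs to $M$.

Consider the following game $G^*$. Put $p_0=\emptyset$. In round $n$, Player I plays some $Y_n\in\mathcal Y_{p_n}$, and Player II plays some $p_{n+1}\in Y_n$. A player who has no legal move loses. If the game lasts forever, Player I wins if and only if $\pi(\bigcup_np_n)\in B$. Interpreted in $M$, this is a Borel game, so $M$ contains a strategy $\sigma^*$ which is winning there for one of the players.

The strategy $\sigma^*$ is still winning in $V$. All finite runs belong to $M$. From $z$ one computes trees on $\omega\times\omega$ which project to $B$ and to its complement, both in $M$ and in $V$. So the infinite runs which follow $\sigma^*$ and are lost by its user are the projections of the branches of a tree in $M$. This tree has a rank function in $M$, and hence no branch in $V$.

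Suppose first that $\sigma^*$ is a strategy for Player I. He plays $G$ as follows, building a run of $G^*$ on the side. Having reached $p_n$, he takes the move $Y_n$ given by $\sigma^*$ and follows the chosen winning strategy in $G_{p_n}(Y_n)$. If no exit from $p_n$ is ever reached, he wins $G$. Otherwise the exit lies in $Y_n$, and he treats it as his opponent's move $p_{n+1}$ in $G^*$. If this happens for every $n$, then $b=\bigcup_np_n$ belongs to $E$, because the owners alternate. Moreover $\pi(b)\in B$, and so $\pi(b)\in A$.

Now suppose that $\sigma^*$ is a strategy for Player II. Assume that the play of $G$ has reached $p_n$, and that she has built a position $r$ of $G^*$ which follows $\sigma^*$ and consists of $n$ rounds leading to $p_n$. Let
\[ Z=\{\sigma^*(r\conc\langle Y\rangle):Y\in\mathcal Y_{p_n}\}\quad\text{and}\quad Y'=\Ex(p_n)\setminus Z. \]
Both sets belong to $M$. If $Y'$ were in $\mathcal Y_{p_n}$, then the reply of $\sigma^*$ to $Y'$ would lie in both $Y'$ and $Z$. Thus $Y'\notin\mathcal Y_{p_n}$, and the strategy chosen for $G_{p_n}(Y')$ is a winning strategy for Player II. She follows it. If no exit from $p_n$ is ever reached, she wins $G$. Otherwise the exit $p_{n+1}$ lies in $Z$. She then takes the least $Y\in\mathcal Y_{p_n}$, in a fixed wellordering, such that $\sigma^*(r\conc\langle Y\rangle)=p_{n+1}$, and extends $r$ by the moves $Y$ and $p_{n+1}$. If this happens for every $n$, then $b=\bigcup_np_n$ belongs to $E$ and $\pi(b)\notin B$, so $\pi(b)\notin A$.

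In either case we have described a winning strategy in $G$.
\end{proof}

Our argument does not reach the games in which an arbitrary set of reals decides the runs in $E$. If Player I also plays ordinals, the pattern of a strategy is no longer a real. One can restrict him to a countable set of moves depending on a Turing degree, but that set comes without an enumeration. The proof of Lemma \ref{periodicity} needs one, since it lists the ranks $\varphi_s$ for all finite sequences $s$ of his moves. The first case left untouched is the following.

\begin{question}
Assume $\AD+\DCR$. Let $\lambda<\Theta$, and suppose that one player plays countable ordinals while the other plays ordinals below $\lambda$. Must the game be determined if its payoff is a continuous preimage of a set of reals?
\end{question}

\end{document}
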